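\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\begin{document}

\title{Capacity Scaling in Wireless Networks With Arbitrarily Placed Infrastructure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how the placement of infrastructure antennas determines
the capacity of an extended network of $n$ randomly located wireless nodes.
With multi-antenna base stations (BSs), this capacity has been known up to a
factor $n^{\epsilon}$ and for one periodic antenna layout. Here the antennas
may occupy arbitrary positions of bounded density, inside the BSs or among
the nodes. It is shown that the placement matters only through one length
$s_*$, the side of the largest square in which the antennas have small
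Hausdorff content of dimension $d=\max\{1,4-\alpha\}$, where $\alpha>2$ is the
path-loss exponent. If $\alpha\ne3$ and $s_*$ exceeds a fixed power of
$\log n$, the capacity is $\Theta(ns_*^{d-2})$. At $\alpha=3$ the two bounds
differ by a factor $O(\log n)$. No transmitter needs channel state
information. Two consequences follow. First, for $\alpha\ne3$ the factor
$n^\epsilon$ can be deleted from both bounds of Shin \emph{et al.} Second,
their antenna layout is not optimal: for $2<\alpha<3$, rearranging the same
antennas inside the same BSs can increase the scaling exponent. The best
arrangement is identified.
\end{abstract}

\section{Introduction}

The study of throughput scaling began with Gupta and Kumar~\cite{GK}, whose
multi-hop (MH) scheme carries a total throughput of order $\sqrt{n/\log n}$
among $n$ random source--destination (S--D) pairs. Percolation improves this
to $\sqrt n$~\cite{FDTT}. In extended networks, which have unit node density,
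hierarchical cooperation (HC) achieves $n^{2-\alpha/2-\epsilon}$, and the
better of MH and HC has the optimal exponent~\cite{OLT}. Arbitrary node
placements were treated in~\cite{NGS}, up to factors $n^{o(1)}$.

Hybrid networks, in which wired base stations (BSs) assist the nodes, were
analyzed in~\cite{ZV,LTT} among others. Shin \emph{et al.}~\cite{Shin}
considered $m$ BSs with $l$ antennas each. They proved that the capacity of
the extended network is within a factor $n^\epsilon$ of
\begin{equation}\label{EQ:shin}
\max\left\{ml\left(\frac mn\right)^{\alpha/2-1},\
m\min\left\{l,\sqrt{\frac nm}\right\},\ \sqrt n,\ n^{2-\alpha/2}\right\}.
\end{equation}
Their antennas follow a prescribed layout: up to $\sqrt{n/m}$ lie on the
boundary of each BS, and the rest are spread evenly over its interior. Jeong
and Shin~\cite{JS1,JS2} extended the exponent to rate-limited backhaul,
and~\cite{GERG} studies cellular networks with growing bandwidth. The layout
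and the factor $n^\epsilon$ are retained in~\cite{JS1}. Antenna placement has
also been optimized for single-hop cellular uplinks~\cite{Koy}, where nodes do
not relay.

This paper removes the assumption on the layout and, for $\alpha\ne3$, the
factor $n^\epsilon$. For an arbitrary placement, the capacity is expressed to
within a constant factor by one deterministic length. The main difficulty is
that a general antenna set can be a bottleneck at all spatial scales at once.
Serving each scale separately then loses a factor $\log n$ in power or in
time. For $\alpha<3$, this loss is avoided by letting each scale relay only
through nodes that the finer scales have used lightly. For $\alpha\ge3$, all
scales are routed together by one maximum flow. Two cases are not settled to
within a constant: $\alpha=3$, and infrastructure so dense that the per-node
rate exceeds a fixed negative power of $\log n$.

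Several ingredients are borrowed. The cooperative scheme is a version of
HC~\cite{OLT} in the multiple-access form of~\cite{Xie,OL}. It uses dense relay
clusters and matched filtering as in~\cite{NGS}, and two-phase routing as
in~\cite{VB}. Disjoint open crossings come from~\cite{FDTT}, and the cut-set
bound follows the power transfer argument of~\cite{OLT,Shin}. The antenna
rates are given by Frostman's lemma~\cite{Mat}. The two multi-scale arguments
are adapted from the proof that Carleson families are sparse~\cite{LN} and
from boxing inequalities~\cite{Gus,PS}. The length $s_*$ is modeled on the
capacitary inradius of Maz'ya and Shubin~\cite{MS}.

Section~\ref{SEC:model} gives the model and Section~\ref{SEC:main} states the
results. The protocols are described in Section~\ref{SEC:routing} and analyzed
in Section~\ref{SEC:ach}. The upper bound is derived in
Section~\ref{SEC:upper}, and Section~\ref{SEC:conc} concludes the paper.

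We write $a\lesssim b$ for $a=O(b)$ and $a\asymp b$ for $a=\Theta(b)$.
Constants may depend on the fixed parameters $\alpha,\beta,P,\kappa,\delta$
introduced below, but not on $n$ or on the placement. The abbreviation whp
means with probability tending to one. Logarithms are natural. Squares are
axis-parallel, $s(F)$ is the side of $F$, and $3F$ is the concentric square of
side $3s(F)$. A \emph{grid square} is a square of the standard dyadic grid of
side at most $2\sqrt n$. The disc with center $x$ and radius $u$ is $B(x,u)$.

\section{System and Channel Models}\label{SEC:model}

The network is a square of area $n$, divided into $m\le n^\beta$ square cells
of area $L=n/m$, where $\beta<1$. A BS occupies an open disc of radius
$\rho\le\sqrt L/4$ at the center of each cell, and $\rho=0$ is allowed. The
$n$ nodes are independent and uniform on the remaining region $\Omega$, so
their density lies in $[1,5/4]$. Each node is the source of one message and
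the destination of one message. The pairing is independent of the positions,
and no node is paired with itself.

The antennas form a deterministic set $\mathcal A$ in the network, with at
most $\kappa$ antennas in any unit square. Nothing else is assumed about their
positions. All antennas are wired to a common processor by links of unlimited
capacity. Nodes and antennas are called \emph{terminals}.

Terminal $k$ receives $y_k=\sum_i h_{ki}x_i+z_k$, where the noise $z_k$ is
$\mathcal{CN}(0,1)$ and
\[
h_{ki}=\sqrt{g_{ki}}\,e^{j\theta_{ki}},\qquad g_{ki}=r_{ki}^{-\alpha}.
\]
Here $r_{ki}$ is the distance and $\alpha>2$. The phases are uniform and
independent across links and time. Every terminal has average power $P$. As
the HC part of~\cite{Shin} also requires, a decoder knows the phases of the
links whose outputs it processes. The input of a node may depend on past
phases but not on current ones. The capacity $T_n$ is the supremum of $nR$
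over all rates $R$ that are achievable for all S--D pairs simultaneously.

In~\cite{Shin}, the BSs know the current downlink phases, and each BS has
total power $nP/m$ for its $l=O(n/m)$ antennas. Our protocols use no channel
knowledge at any transmitter. Our upper bound allows the antennas unlimited
power and knowledge of all current phases. The results therefore hold under
the assumptions of~\cite{Shin} as well.

\section{Main Results}\label{SEC:main}

Let $t_a$ be the distance from antenna $a$ to $\Omega$, called its
\emph{depth}, and put
\[
\omega_a=(1+t_a)^{2-\alpha},\qquad d=\max\{1,4-\alpha\},\qquad
\Phi(u)=u\int_0^u(1+t)^{2-\alpha}\,dt .
\]
For $u\ge1$ we have $\Phi(u)\asymp u^d$ if $\alpha\ne3$, and
$\Phi(u)=u\log(1+u)$ if $\alpha=3$. Up to constants, $\omega_a$ limits the
rate that antenna $a$ can receive, and $\Phi(u)$ limits the rate that can
enter a square of side $u$, however many antennas it contains. This suggests
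the following definition. Fix any $\delta\in(0,1/4]$.

\begin{definition}
A square $Q$ in the network is \emph{unserved} if at least half of its area
lies in $\Omega$ and some finite, possibly empty, family $\mathcal F$ of
squares of side at least $1$ satisfies
\begin{equation}\label{EQ:cost}
\sum_{F\in\mathcal F}s(F)^d+
\sum_{a\in\mathcal A\cap Q,\ a\notin\bigcup\mathcal F}\omega_a
\ \le\ \delta\,s(Q)^d .
\end{equation}
Let $s_*$ be the supremum of the sides of unserved squares.
\end{definition}

The infimum of the left-hand side of \eqref{EQ:cost} is a weighted
$d$-dimensional Hausdorff content of the antennas in $Q$.

\subsection{Achievable Throughput Scaling}

\begin{theorem}\label{THM:lower}
For every $\alpha>2$ there is a constant $A$ such that, for every antenna
placement, whp
\[
T_n=\Omega\left(ns^{d-2}\right),\qquad s=\max\{s_*,(\log n)^A\}.
\]
\end{theorem}

\subsection{Cut-Set Upper Bound}

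\begin{theorem}\label{THM:upper}
For every antenna placement with $s_*\to\infty$, whp
\[
T_n=\begin{cases}O\left(ns_*^{d-2}\right)&\text{if }\alpha\ne3,\\
O\left(ns_*^{-1}\log s_*\right)&\text{if }\alpha=3.\end{cases}
\]
Moreover, $T_n=O\left(\Phi(\sqrt n)+\sum_a\omega_a\right)$ whp for every
placement.
\end{theorem}

\begin{remark}
If $\alpha\ne3$ and $s_*\ge(\log n)^A$, the two theorems give
\[
T_n=\Theta\left(ns_*^{d-2}\right).
\]
In this range, neither more power nor transmitter channel knowledge at the
BSs changes the order of the capacity.
\end{remark}

\subsection{Antennas Inside the BSs}

Suppose now that every BS has the same pattern of $l\ge1$ antennas in its
closed disc, and let $w$ be the sum of $\omega_a$ over one BS. The following
corollaries are proved in Appendix~\ref{APP:cor}.

\begin{corollary}\label{COR:periodic}
For every such pattern and every $\alpha\ne3$, whp
$T_n=\Theta(n^{d/2}+mw)$.
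\end{corollary}

In~\cite{Shin}, $m=n^\beta$ and $l=n^\gamma$ with $\beta+\gamma\le1$, and
$\rho=\epsilon_0\sqrt L$ for a small constant $\epsilon_0$. Of the $l$
antennas, $\min\{l,\sqrt L\}$ are equally spaced on the boundary. The others
are spread evenly over the disc, which we take to mean on a regular grid.

\begin{corollary}\label{COR:shin}
For this layout, whp $T_n$ is within a constant factor of \eqref{EQ:shin} in
all operating regimes when $\alpha\ne3$. The same holds for $\alpha=3$ if
$\beta>0$ and $1/2<\beta+\gamma<1$. In the remaining cases with $\alpha=3$,
$T_n$ lies between \eqref{EQ:shin} and $\log n$ times \eqref{EQ:shin}, up to
constants.
\end{corollary}

\begin{corollary}\label{COR:ring}
Keep these values of $m,l,\rho$, and let $2<\alpha<3$ and
$\beta+2\gamma\ge1$. Among all patterns of bounded density, the largest order
of the capacity is
\[
n^{2-\alpha/2}+\sqrt{nm}\left(\frac{l}{\sqrt{n/m}}\right)^{3-\alpha}.
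\]
It is attained by packing the antennas into the outermost ring of each BS.
\end{corollary}

\begin{remark}
The second term has exponent
$\frac{1+\beta}2+(3-\alpha)(\gamma-\frac{1-\beta}2)$. If $\beta+2\gamma>1$ and
$\beta+\gamma<1$, this exceeds the exponents of both infrastructure terms in
\eqref{EQ:shin}. For example, let $\alpha=5/2$, $\beta=1/2$, and $\gamma=3/8$.
The layout of~\cite{Shin} has capacity $\Theta(n^{3/4})$, the same as with no
antennas at all. The ring layout has capacity $\Theta(n^{13/16})$.
\end{remark}

\section{Routing Protocols}\label{SEC:routing}

Each protocol is a finite sequence of phases, pipelined over many blocks. A
phase uses \emph{time} $\theta$ if it occupies a fraction $\theta$ of all
channel uses. It uses \emph{power} $p$ if its contribution to the average
power of each terminal is at most $p$. All rates will be proportional to a
constant $\eta$. It suffices to show that the total time and power are
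$O(\eta)$, since $\eta$ can then be chosen small. We put
\[
\xi=\frac{\min\{\alpha-2,1\}}{2\alpha+6},\qquad A=\frac5\xi .
\]

The following geometric fact is used repeatedly.
\begin{itemize}
\item[(G)] For $x\in\Omega$ and $u\le\sqrt n$, the network contains a square of
side in $[u,9u]$, within distance $O(u)$ of $x$, at least half of which lies in
$\Omega$. If $u\le\sqrt L/8$, the square can be taken inside $\Omega$.
\end{itemize}
Indeed, for $u\le\sqrt L/8$ take a square of side $u$ containing $x$, moved
radially away from the nearest disc if necessary. For larger $u$ take a block
of whole cells. It follows from (G) that $\Omega\cap B(x,u)$ has area
$\gtrsim u^2$.

\subsection{Protocol With Infrastructure Support}

This protocol is used when $s\le\sqrt n/2$, with $s$ as in
Theorem~\ref{THM:lower}. Cut the network into square \emph{tiles} of side
$\asymp s$. For each tile that meets $\Omega$, apply (G) with $u=2s$ to obtain
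a nearby square $Q$. Since $s(Q)>s_*$, no family satisfies \eqref{EQ:cost} for
$Q$. A tile will use only terminals within distance $O(s)$ of it. The tiles
are served in a constant number of rounds, so that tiles in the same round use
disjoint terminals. Now fix a tile and its square $Q$.

\begin{lemma}\label{LEM:frost}
There are weights $0\le\mu_a\le\omega_a$, $a\in\mathcal A\cap Q$, such that
\begin{equation}\label{EQ:frost}
\sum_a\mu_a\ge\delta s^d,\qquad
\sum_{a\in B(x,u)}\mu_a\lesssim u^d\quad\text{for all $x$ and all $u\ge1$}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Quarter $Q$ repeatedly until the sides lie in $[1,2)$, and attach each antenna
to a smallest square containing it. In the resulting tree, give a square $F$
capacity $s(F)^d$ and an antenna $a$ capacity $\omega_a$. The capacity of a
cut is at least the left-hand side of \eqref{EQ:cost} for the squares in the
cut. Hence a maximum flow $\mu$ from the root to the antennas has value at
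least $\delta s^d$. The part of $B(x,u)$ in $Q$ is covered by $O(1)$ squares
of the tree of side $O(u)$, which gives the second bound.
\end{IEEEproof}

Let $H$ be a large constant, fixed in Lemma~\ref{LEM:good}. An antenna is
\emph{deep} if $t_a>H$ and \emph{shallow} otherwise. Let $r_a$ be the power of
two in $(\max\{t_a,H\}/64,\max\{t_a,H\}/32]$. Since $t_a\le\sqrt2\,s(Q)$, we
have $r_a<s$. Each antenna is assigned a \emph{gate}, which is a grid square
of side $r_a$ inside $\Omega$, within distance $O(r_a)$ of $a$. For a shallow
antenna, (G) provides one. For a deep antenna, take the grid square containing
the point at distance $4r_a$ outside its disc, on a radial ray through $a$.
All points of this gate are at distance between $2r_a$ and $6r_a$ from the
union of the discs. Consequently, each point of the network lies in $O(1)$
gates.

A set of nodes \emph{holds} a data stream if the stream is split evenly among
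its members. The protocol is as follows.
\begin{itemize}
\item Antennas in badly populated neighborhoods are discarded. Each remaining
antenna carries rate at most $\eta\mu_a$.
\item For the access routing, the messages of the nodes in the tile are moved
to the gates, by HC if $\alpha<3$ and by MH if $\alpha\ge3$.
\item The nodes of each gate transmit the data they hold to its antennas.
\item The processor passes each message to the antennas that serve the tile of
its destination.
\item For the exit routing, the antennas transmit to their gates, and the data
follow the access routes in reverse.
\end{itemize}

\subsection{Protocols Without Infrastructure Support}

We next describe the transmissions from which all routes are built.

\begin{lemma}\label{LEM:direct}
Consider point-to-point links of length $O(u)$, where $u\ge1$. If the links
starting in any square of side $u$ have total rate at most $\theta$, they can
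be served with time $O(\theta)$ and power $O(\theta u^\alpha)$.
\end{lemma}

\begin{IEEEproof}
Tile the plane by squares of side $u$, and color them periodically with a
large constant number of colors. For each color in turn, operate one link per
square at a time with power $u^\alpha$. Since $\alpha>2$, the interference is
bounded, so each active link has rate $\Omega(1)$.
\end{IEEEproof}

\begin{lemma}\label{LEM:mimo}
Let the terminals $i\in U$ send independent Gaussian codewords with powers
$p_i$, while other terminals may do likewise. Suppose that each terminal of a
set $V$ receives total power at most $\sigma$, noise included. Put
$\Gamma_i=\sum_{k\in V}g_{ki}$. Then each $k\in V$ can form a description of
its output, of rate $\log(2+\sigma)$, such that the descriptions together
allow message $i$ to be decoded at any rate below
$\log(1+p_i\Gamma_i/(1+\sigma))$. If $p_i\Gamma_i\le1$, rate
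$p_i\Gamma_i/(2+\sigma)$ is possible.
\end{lemma}

The proof is given in Appendix~\ref{APP:mimo}.

\subsubsection{Cooperative transport}
Fix constants $c_0,C_0>0$, and let $r$ exceed a sufficiently large constant.
Let $X$ be a set of nodes of diameter at most $C_0r$, with at most $C_0u^2$
nodes in any disc of radius $u\ge r^\xi$. A node $v\in X$ is
\emph{surrounded} if $|X\cap B(v,u)|\ge c_0u^2$ for all $u\in[r^\xi,r]$. A set
of messages has \emph{load} $R$ if each node originates total rate at most $R$
and is the destination of total rate at most $R$.

\begin{lemma}\label{LEM:HC}
Suppose that at least $c_0r^2$ nodes of $X$ are surrounded. Consider messages
of load $\lambda r^{2-\alpha}$ whose sources are within distance $C_0r$ of $X$
and whose destinations are surrounded. They can be delivered, using only $X$
as relays, with time $O(\lambda r^{1-\alpha/2})$ and power $O(\lambda)$.

Several such tasks with the same $r$ can run simultaneously if each disc of
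radius $r$ meets $O(1)$ of their relay sets. The time is then determined by
the largest $\lambda$, and the power of each task by its own $\lambda$.
\end{lemma}

The proof is given in Appendix~\ref{APP:HC}. Note that the time is summable
over dyadic $r$, whereas the power is not.

\subsubsection{Multi-hop transport}
Stretch each ray from the center of a cell piecewise linearly, so that the
disc becomes its circumscribed square and nothing moves beyond distance
$2\rho$. This changes distances and areas by at most an absolute factor. In
the new coordinates, $\Omega$ is a union of horizontal and vertical
\emph{corridors} of width at least $\sqrt L/4$.

Partition the plane in these coordinates into squares of a large constant side
$b$. Those inside $\Omega$ are \emph{sites}. A site is \emph{open} if it
contains a node, and one such node acts as its relay. Paths move between sites
with a common edge.

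Let $C_1$ be a large absolute constant. A grid square $F$ of side $r$ is
\emph{crossable} if the following holds for every rectangle of sites within
distance $C_1r$ of $F$ whose sides are at least $\min\{r^\xi,\sqrt L\}/C_1$.
If the rectangle has $N_1$ rows and $N_2$ columns, then it has $N_1/4$
disjoint open horizontal crossings and $N_2/4$ disjoint open vertical
crossings.

\begin{lemma}\label{LEM:MH}
Consider source and sink nodes in a set of diameter at most $s'$, with total
supply equal to total demand. Suppose that each of them, $x$, lies in a grid
square of side $r_x\le\sqrt L$ that is crossable together with all its
ancestors. Let $u_x=r_x^\xi$ be at least a large constant and at most $s'$.
Suppose also that, for each source $x$ and each $u\ge u_x$, the supply in
$B(x,u)$ is at most $\lambda u$, and that the same holds for the sinks and
their demand.

Then the supply can be routed to the demand along open paths, within distance
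$O(s')$ of the set, so that each site carries rate $O(\lambda)$. A path from
$x$ to $y$ starts within distance $O(u_x)$ of $x$ and ends within distance
$O(u_y)$ of $y$.
\end{lemma}

The proof is given in Appendix~\ref{APP:MH}.

\section{Achievable Throughput in Extended Networks}\label{SEC:ach}

This section proves Theorem~\ref{THM:lower}. We may replace the nodes by a
Poisson process on $\Omega$ with mean $n$. All failure probabilities below are
smaller than every power of $1/n$, and conditioning on exactly $n$ points
multiplies them by $O(\sqrt n)$. Until Section~\ref{SEC:adhoc}, we assume
$s\le\sqrt n/2$ and fix a tile.

\subsection{Choice of Relays and Antennas}

For a grid square $F$ of side $r$, let $\mu(F)$ be the total weight of the
antennas whose gates are contained in $F$. Put $\lambda(F)=\mu(F)/r^d$. By
\eqref{EQ:frost}, $\lambda(F)\lesssim1$.

When $\alpha<3$, the relays of $F$ are chosen as follows. Define
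\[
\Lambda_r(x)=\sum_{F':\,s(F')\le r}\lambda(F')\,\mathbf 1_{3F'}(x),
\]
where $F'$ ranges over grid squares. For each dyadic $r'\le r$, the squares
$F'$ of side $r'$ for which $3F'$ meets $3F$ have total weight $O(r^d)$, again
by \eqref{EQ:frost}. Since $d<2$,
\[
\int_{3F}\Lambda_r(x)\,dx\lesssim r^d\sum_{r'\le r}(r')^{2-d}\lesssim r^2 .
\]
Suppose that $\mu(F)>0$ and $r<2s$. Then $F$ meets $\Omega$, so
$3F\cap\Omega$ has area $\gtrsim r^2$. By Markov's inequality, there are
constants $M$ and $c_1>0$, independent of $H$, such that the deterministic
region
\[
\{x\in3F\cap\Omega:\ \Lambda_r(x)\le M\}
\]
has area at least $c_1r^2$. Let $X_F$ be the set of nodes in this region.
Every node $x$ satisfies
\begin{equation}\label{EQ:sparse}
\sum_{F:\ x\in X_F}\lambda(F)\le M .
\end{equation}
Indeed, if $r$ is the largest side occurring in the sum, then the sum is at
most $\Lambda_r(x)\le M$.

A grid square $F$ of side $r\ge H/64$ is \emph{good} if the following
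conditions hold.
\begin{enumerate}
\item Each grid square in $3F$ with side in $(r^\xi/8,r^\xi/4]$ contains at
most twice as many nodes as its area. If it lies in $\Omega$, it contains at
least half as many nodes as its area.
\item If $\alpha<3$, $\mu(F)>0$, and $r<2s$, then $|X_F|\ge c_1r^2/2$.
\item If $\alpha\ge3$, then $F$ is crossable.
\end{enumerate}
An antenna is \emph{usable} if its gate and all ancestors of its gate are
good. Let $r_1$ be the least power of two with $r_1^\xi\ge(\log n)^2$.

\begin{lemma}\label{LEM:good}
If $H$ is large enough, the following hold whp, simultaneously for all tiles.
\begin{enumerate}
\item[(i)] For $x\in\Omega$ and $\log n\le u\le\sqrt n$, the disc $B(x,u)$
contains $\Theta(u^2)$ nodes.
\item[(ii)] All grid squares of side at least $r_1$ that meet the network are
good.
\item[(iii)] The usable antennas have total weight at least $\delta s^d/2$.
\end{enumerate}
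\end{lemma}

The proof is given in Appendix~\ref{APP:good}. A tile has $O(s^2)$ nodes by
(i). By (iii), there is therefore a common rate $R\asymp\eta s^{d-2}$ for
which the traffic of each tile can be divided among its usable antennas, with
antenna $a$ carrying at most $\eta\mu_a$. From now on, only usable antennas
and their gates are considered.

\subsection{Transmission Between Gates and Antennas}

\begin{lemma}\label{LEM:gate}
With time and power $O(\eta)$, the antennas can exchange their traffic, in
both directions, with the nodes of their gates, these nodes holding the data.
\end{lemma}

\begin{IEEEproof}
Shallow antennas are served by Lemma~\ref{LEM:direct} with $u=H$. For deep
antennas, we serve one gate size $r$ at a time, and all gates of that size
simultaneously. Let $\mathcal A_G$ be the set of deep antennas of a gate $G$.
Then $|\mathcal A_G|=O(r^2)$, and each member requires rate
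$O(\eta r^{2-\alpha})$. The gate has $\Theta(r^2)$ nodes, each at distance
$\Theta(r)$ from each member of $\mathcal A_G$.

All active transmitters use power $r^{\alpha-2}$. In both directions, every
active transmitter is at distance at least $2r$ from every active receiver,
and each grid square of side $r$ contains $O(r^2)$ active transmitters. Hence
every receiver gets total power $O(1)$.

In the uplink, apply Lemma~\ref{LEM:mimo} with $V=\mathcal A_G$. Each node has
$p_i\Gamma_i\asymp|\mathcal A_G|/r^2$, so the gate sends at total rate
$\Omega(|\mathcal A_G|)$. Time $O(\eta r^{2-\alpha})$ thus suffices.

In the downlink, let $V$ be the nodes of $G$. Each antenna has
$p_i\Gamma_i\asymp1$, so time $O(\eta r^{2-\alpha})$ again suffices. Divide
this time equally among the nodes of $G$. In the part assigned to $v$, the
antennas send the share of $v$, and all nodes of $G$ prepare descriptions for
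$v$. These descriptions form messages of load $O(\eta r^{2-\alpha})$ within
$G$. By condition 1), every node of $G$ is surrounded among the nodes of $G$.
Lemma~\ref{LEM:HC} therefore delivers the descriptions with time
$O(\eta r^{1-\alpha/2})$ and power $O(\eta)$.

The times are summable over dyadic $r$. The power is $O(\eta)$ because each
node lies in $O(1)$ gates and each antenna has one gate.
\end{IEEEproof}

\subsection{Transport to the Gates for $2<\alpha<3$}

Let $F$ be a gate or an ancestor of a gate, of side $r<2s$. Call a grid square
in $3F$ with side in $[r^\xi/4,r]$ \emph{thin} if the number of its nodes in
$X_F$ is less than $c_1/36$ times its area. The maximal thin squares are
disjoint, so together they contain at most $c_1r^2/4$ nodes of $X_F$. Let
$E_F$ be the set of the remaining nodes of $X_F$. Then $|E_F|\ge c_1r^2/4$.

Every $v\in E_F$ is surrounded in $X_F$. Indeed, for $u\in[r^\xi,r]$ the disc
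$B(v,u)$ contains the grid square around $v$ with side in $(u/4,u/2]$, and
that square is not thin. The upper bound on node counts required by
Lemma~\ref{LEM:HC} follows from condition 1).

Let $G=F_0\subset F_1\subset\dots\subset F_J$ be the successive ancestors of a
gate $G$, where $s(F_J)\in[s,2s)$. In the exit routing, the traffic of $G$ is
held in turn by
\[
\text{the nodes of }G,\quad E_{F_0},\quad E_{F_1},\quad\dots,\quad E_{F_J},
\]
and is then delivered to its destinations in the tile. The access routing uses
the reverse order. Each transfer is made by Lemma~\ref{LEM:HC}, with the relay
set of the receiving side.

Consider all traffic passing between $E_F$ and $E_{F^+}$, where $F^+$ is the
parent of $F$ and $s(F)=r$. Its rate is at most $\eta\mu(F)$. Since
$d=4-\alpha$, its load is
\[
O(\eta\mu(F)/r^2)=O(\eta\lambda(F)r^{2-\alpha}).
\]
The transfer costs power $O(\eta\lambda(F))$ at the nodes of
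$X_F\cup X_{F^+}$, and nothing elsewhere. Also
$\lambda(F)\le4\lambda(F^+)$, and $F^+$ has four children. By
\eqref{EQ:sparse}, all these transfers together use power $O(\eta M)$.
Transfers of the same scale run simultaneously, so their total time is
$O(\eta\sum_r r^{1-\alpha/2})=O(\eta)$.

The transfer between the nodes of $G$ and $E_G$ has the same form. It costs
$O(\eta\lambda(G))$ in $X_G$ and in $G$. This is again $O(\eta)$ in total, by
\eqref{EQ:sparse} and the bounded overlap of the gates.

Finally, there are $O(1)$ top squares $F_J$, and their exchange with the nodes
of the tile has load $O(\eta s^{2-\alpha})$. For this step, use all nodes
within distance $O(s)$ as relays. Since $s^\xi\ge\log n$,
Lemma~\ref{LEM:good}(i) shows that the nodes of the tile and of the sets
$E_{F_J}$ are surrounded. This step also uses time and power $O(\eta)$.

\subsection{Transport to the Gates for $\alpha\ge3$}

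Here $d=1$. We apply Lemma~\ref{LEM:MH} with $s'\asymp s$. The sources are the
nodes of the tile, each with supply $R$ and $r_x=r_1$. The sinks are the nodes
of the gates, which share the traffic of their gate evenly, with $r_x$ equal
to the side of the gate. A node with several roles is counted once for each.

For $u\ge r_1^\xi$, the supply in a disc of radius $u$ is
$O(R\min\{u,s\}^2)=O(\eta u)$. Next consider the demand in a disc of radius
$u\ge1$. Gates of side at most $u$ contribute $O(\eta u)$ by
\eqref{EQ:frost}. For each dyadic $r>u$, the disc meets $O(1)$ gates of side
$r$. Each of them has $O(u^2+r^{2\xi})$ nodes in the disc, by condition 1),
and each of these nodes has demand $O(\eta/r)$. Summing over $r$ gives
$O(\eta u)$.

Lemma~\ref{LEM:MH} thus applies with $\lambda=O(\eta)$. By
Lemma~\ref{LEM:direct}, the hops between adjacent sites use time and power
$O(\eta)$. The same lemma serves the first and last hop of each path. Since
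$(\alpha+2)\xi\le1/2$, these hops use time and power $O(Rr_1^{1/2})=o(\eta)$
at the nodes of the tile. At the gates of side $r$ they use
$O(\eta r^{-1/2})$, which is summable over $r$. The exit routing reverses all
paths.

Together with Lemma~\ref{LEM:gate}, the last two subsections give
$T_n\gtrsim ns^{d-2}$ whenever $s\le\sqrt n/2$.

\subsection{Networks With Little Infrastructure}\label{SEC:adhoc}

If $s>\sqrt n/2$, it suffices to achieve $R=\eta n^{d/2-1}$ without the
antennas. Parts (i) and (ii) of Lemma~\ref{LEM:good} remain valid, with
condition 2) omitted. For $\alpha<3$, apply Lemma~\ref{LEM:HC} with
$r=\sqrt n$ and with all nodes as relays.

For $\alpha\ge3$, quarter the network repeatedly and sort the messages in
stages. Before the stage with side $u$, each node stores pieces of messages of
total rate $R$, all destined to its own square of side $u$. For each such
square and each of its four quarters, apply Lemma~\ref{LEM:MH} with $r_x=r_1$.
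The supply consists of the pieces destined to that quarter, and each node of
the quarter has demand $R$. The totals agree because each node is the
destination of exactly one message. By Lemma~\ref{LEM:good}(i), we can take
$\lambda=O(Ru)$. The invariant then holds with $u/2$ in place of $u$.

When $u\asymp r_1$, finish with direct links. Over all stages, each site
carries rate $O(R\sum u)=O(\eta)$. All remaining hops have length $O(r_1)$ and
use time and power $O(Rr_1^{\alpha+2}\log n)=o(\eta)$. This completes the
proof of Theorem~\ref{THM:lower}.

\section{Cut-Set Upper Bound}\label{SEC:upper}

In~\cite{Shin}, the cut separates the nodes in one half of the network from
all other terminals. For a general placement, the cut must also be able to go
around a cluster of antennas together with the nodes near it.

\begin{lemma}\label{LEM:cut}
Let $Q$ be a square in the network with side $u\le\sqrt n/2$, where
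$u\to\infty$. Let $\mathcal F$ be a finite family of squares of side at least
$1$. Suppose that $D=(Q\cap\Omega)\setminus\bigcup\mathcal F$ has area
$\gtrsim u^2$. Then whp $T_n\lesssim nW/u^2$, where
\[
W=\Phi(u)+\sum_{F\in\mathcal F}\Phi(s(F))+
\sum_{a\in\mathcal A\cap Q,\ a\notin\bigcup\mathcal F}\omega_a .
\]
\end{lemma}

\begin{IEEEproof}
A node lies in $D$ with probability $p\le1/3$, and $np\asymp u^2$. The number
of S--D pairs with source in $D$ and destination outside $D$ has mean
$np(1-p)$. Its variance is $O(np)$, since each pair shares nodes with at most
two others. Hence it is $\gtrsim u^2$ whp.

Place the nodes of $D$ on one side of the cut and all other terminals,
including all antennas, on the receiving side. Give the receiving side all
phases up to the present and all messages except those of the above pairs. It
then knows its own inputs and can subtract them. The current inputs of the
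nodes in $D$ are independent of the current phases, so
\[
E\Big|\sum_{i\in D}h_{ki}x_i\Big|^2=\sum_{i\in D}g_{ki}E|x_i|^2 .
\]
Fano's inequality, the Gaussian bound on each output entropy, and concavity
over time now give, for every achievable $R$,
\[
Ru^2\lesssim\sum_k\log\Big(1+P\sum_{i\in D}g_{ki}\Big)
\le\sum_k\sum_{i\in D}f(r_{ki})=:Y ,
\]
where $f(r)=\log(1+Pr^{-\alpha})$ and $k$ runs over the receiving side. It
remains to show that $Y\lesssim W$ whp.

For $\nu\in\{1,2\}$ and $t\ge0$,
\begin{equation}\label{EQ:tail}
\int_{|x|\ge t}f(|x|)^\nu\,dx\lesssim(1+t)^{2-\alpha}.
\end{equation}
For $t\ge1$, bounded density gives the same bound for the sum of
$f(|x-a|)^\nu$ over the antennas at distance at least $t$ from a point $x$.
Divide the receivers into three classes.
\begin{itemize}
\item Receivers in some $F\in\mathcal F$. All transmitters are outside $F$.
Applying \eqref{EQ:tail} to layers of unit width along the boundary of $F$
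shows that their mean contribution to $Y$ is $O(\Phi(s(F)))$.
\item Receivers outside $Q$. The $O(u)$ antennas within distance $1$ of $Q$
contribute $O(1)$ each in the mean. For the other receivers, summing over
layers of transmitters inside $Q$ gives $O(\Phi(u))$.
\item Uncovered antennas in $Q$. By \eqref{EQ:tail}, antenna $a$ contributes
$O(\omega_a)$ in the mean.
\end{itemize}
Thus $EY\lesssim W$, and the same bound holds with $f^2$ in place of $f$.

For $x,y\in\Omega$, put $\phi(x,y)=f(|x-y|)\mathbf 1\{x\in D,\,y\notin D\}$
and $\psi(x)=\mathbf 1_D(x)\sum_af(|x-a|)$. Terms of $Y$ that involve disjoint
sets of nodes are independent, so
\[
\operatorname{Var}Y\lesssim\iint\phi^2+\int\Big(\int\phi\,dy\Big)^2dx
+\int\Big(\int\phi\,dx\Big)^2dy+\int\psi^2 .
\]
The inner integrals are bounded by \eqref{EQ:tail}. Only $O(1)$ antennas lie
within distance $1$ of $x$, and the others contribute $O(1)$ to $\psi(x)$.
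Hence $\psi(x)^2\lesssim\psi(x)+\mathbf 1_D(x)\sum_af(|x-a|)^2$. It follows
that $\operatorname{Var}Y\lesssim W$. Since $W\to\infty$, Chebyshev's
inequality completes the proof.
\end{IEEEproof}

We can now prove Theorem~\ref{THM:upper}. Take an unserved square $Q_0$ of
side $u_0\ge s_*/2$ and a family $\mathcal F$ satisfying \eqref{EQ:cost} for
it. Every $F\in\mathcal F$ has side at most $u_0$, so
\[
\sum_Fs(F)^2\le u_0^{2-d}\sum_Fs(F)^d\le u_0^2/4 .
\]
The uncovered part of $Q_0\cap\Omega$ therefore has area at least $u_0^2/4$.
Some quarter $Q$ of $Q_0$ contains at least a quarter of this area. Apply
Lemma~\ref{LEM:cut} to $Q$ and $\mathcal F$. By \eqref{EQ:cost},
$W\lesssim u_0^d$ if $\alpha\ne3$, and $W\lesssim u_0\log u_0$ if $\alpha=3$.
This proves the first assertion. For the second, apply the lemma to a quarter
of the network with $\mathcal F=\emptyset$.

\section{Conclusion}\label{SEC:conc}

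The capacity of an extended hybrid network was characterized for arbitrary
antenna placements of bounded density. For $\alpha\ne3$, it is determined to
within a constant factor by the side of the largest unserved square, provided
that this side exceeds a fixed power of $\log n$. As special cases, the law
of~\cite{Shin} was obtained without its factor $n^\epsilon$, and a ring layout
with a larger exponent was shown to be the best arrangement within the BSs.
Whether the logarithmic factor in the upper bound at $\alpha=3$ is achievable
remains open, as does the corresponding problem with rate-limited backhaul.

\appendices

\section{Proof of Lemma~\ref{LEM:mimo}}\label{APP:mimo}

Codebooks are drawn afresh for each use. The transmitted symbols are then
independent Gaussian variables, whatever the messages are. The magnitudes
$|h_{ki}|$ are constant, so after adding noise if necessary, the outputs $y_k$
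are i.i.d.\ $\mathcal{CN}(0,\sigma)$ over time. Let $\hat y_k$ be $y_k$ plus
independent $\mathcal{CN}(0,1)$ noise.

We use the strong functional representation lemma~\cite[Theorem 1]{LE}. For
any pair $(Y,\hat Y)$ with finite mutual information $I$, in bits, it provides
a variable $\zeta$ independent of $Y$ such that $\hat Y$ is a function of
$(Y,\zeta)$ and $H(\hat Y|\zeta)\le I+\log_2(I+1)+4$. Apply it to long blocks
of $(y_k,\hat y_k)$, with an independent shared $\zeta$ for each block and
terminal. The mutual information is $\log(1+\sigma)$ per symbol. By the law of
large numbers, rate $\log(2+\sigma)$ suffices to convey $\hat y_k$.

The decoder forms
\[
\sum_{k\in V}\overline{h_{ki}}\,\hat y_k=\Gamma_ix_i+
\sum_{k\in V}\overline{h_{ki}}\,(\hat y_k-h_{ki}x_i).
\]
The variables $\hat y_k-h_{ki}x_i$ are independent of $x_i$ and of the phases
of the links from $i$. The last sum is therefore independent of $x_i$ and has
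variance at most $\Gamma_i(1+\sigma)$. Gaussian noise is the worst additive
noise of a given variance, which yields the stated rate. The final claim
follows from $\log(1+z)>z/(1+z)$ for $z>0$. The shared randomness is fixed at
the end by averaging.

\section{Proof of Lemma~\ref{LEM:HC}}\label{APP:HC}

Put $R=\lambda r^{2-\alpha}$, $q_0=3^\alpha+4$, and $q=q_0\log q_0$. Choose a
constant $K\ge1$ with $C_0/K^2\le c_0/4$ and $(2K)^\xi\ge q$.

Split each message evenly among the surrounded nodes that are farther than
$r/K$ from both its source and its destination. There are at least $c_0r^2/2$
such nodes. Send the pieces first to these nodes and then to the destination.
The total traffic is $O(Rr^2)$, since all destinations lie in $X$. Each of the
two rounds is thus an instance of the following task. Every surrounded node
$v$ collects total rate $O(R)$ from senders at distance between $r/K$ and
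$O(r)$, each of which contributes $O(R/r^2)$.

Let $u_j=r(2K)^{-j}$, and let $h$ be the largest index with $u_h/K\ge r^\xi$.
For $1\le j\le h$, the shell $u_j/K<|x-v|\le u_j$ contains at least
$3c_0u_j^2/4$ nodes of $X$. Choose a subset $V_j$ of
$N_j=\lceil c_0u_j^2/2\rceil$ of them, and let $V_0$ be the set of senders. In
stage $j$, the set $V_{j-1}$ transmits and $V_j$ forms descriptions, which
become the messages of stage $j+1$.

We maintain the following invariant. The rates $b_i$ of the transmitters in
stage $j$ satisfy
\[
\sum_ib_i\le B_j:=B_1q^{j-1},\qquad b_i\le B_j/N_j .
\]
It holds for $j=1$ with a suitable $B_1=O(R)$.

In stage $j$, transmitter $i$ uses power $p_i=N_jb_i/(B_j\Gamma_i)$, where
$\Gamma_i=\sum_{k\in V_j}g_{ki}\asymp u_j^{2-\alpha}$. Then
$p_i\Gamma_i\le1$, $p_i\lesssim u_j^{\alpha-2}$, and
$\sum_ip_i\lesssim u_j^\alpha$. Each transmitter is farther than $2u_j$ from
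$v$, and each receiver is within $u_j$ of $v$. Hence
$g_{ki}\le3^\alpha\Gamma_i/N_j$, and each receiver gets signal power at most
$3^\alpha$.

To schedule the stage, tile the plane by squares of side $u_j$ and color them
periodically. For each color in turn, serve one node $v$ per square at a time.
With a sufficiently large constant number of colors, the interference at every
receiver is at most $1$. So Lemma~\ref{LEM:mimo} applies with $\sigma+2=q_0$.
Time $q_0B_j/N_j$ suffices to convey all the rates $b_i$, and each receiver
obtains a description of rate $qB_j/N_j$. Since $N_{j+1}\le N_j$, the
invariant holds for $j+1$. Observe that the expansion factor $q$ does not
depend on $K$.

Each square contains $O(u_j^2)$ nodes $v$, and each transmitter serves
$O(u_j^2)$ of them. Stage $j$ therefore uses time $O(B_j)$ and power
$O(B_ju_j^{\alpha-2})$. By the choice of $K$, we have
$B_j\lesssim R(r/u_j)^\xi$. Since $\xi<\alpha-2$, the sums over $j$ are
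geometric, giving time $O(Rr^\xi)$ and power $O(Rr^{\alpha-2})$.

Finally, $V_h$ sends its descriptions directly to $v$, over distance
$O(r^\xi)$. By Lemma~\ref{LEM:direct}, this uses time $O(Rr^{3\xi})$ and power
$O(Rr^{(\alpha+3)\xi})$. Node $v$ then decodes stages $h,h-1,\dots,1$ in this
order. Since $(\alpha+3)\xi\le(\alpha-2)/2$, the stated bounds follow.

For several simultaneous tasks, each square still contains $O(u_j^2)$ nodes to
be served, and the power bounds for an active group do not depend on
$\lambda$. The same schedule therefore applies.

\section{Proof of Lemma~\ref{LEM:MH}}\label{APP:MH}

We work in the stretched coordinates. Let $Z$ be a set of sites, located by
their centers, and let $c_2>0$ be a small constant. Call a source or sink $x$
\emph{blocked} if $B(x,u)$ contains at least $c_2u$ sites of $Z$ for some
$u\ge u_x$.

We first show that an unblocked source $x$ and an unblocked sink $y$ are
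joined by an open path that avoids $Z$ and is located as the lemma requires.
Call a square in the network \emph{passable} if it lies in a corridor or has
side at least $\sqrt L$. Consider a passable square $S$ of side
$u\gtrsim u_x$, within distance $O(u)$ of $x$. It has $\Omega(u)$ disjoint
open crossings in each direction. If $S$ lies in a corridor, this is
crossability. Otherwise, apply crossability to the corridors traversing $S$,
of which those of width $\Omega(\sqrt L)$ have total width $\Omega(u)$. Since
$x$ is unblocked and $c_2$ is small, some crossing in each direction avoids
$Z$. Every horizontal crossing meets every vertical one. Hence the union
$\mathcal C(S)$ of the open crossings of $S$ that avoid $Z$ is nonempty and
connected.

Let $S\subset S'$ be two such squares with a bounded ratio of sides. Suppose,
by symmetry, that $S$ lies in a horizontal corridor or has side at least
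$\sqrt L$. The strip formed by the rows of $S$ and the columns of $S'$ has
$\Omega(u)$ disjoint open horizontal crossings, for the same reason as above.
One of them avoids $Z$. It meets all vertical crossings of $S$ and of $S'$, so
it joins $\mathcal C(S)$ to $\mathcal C(S')$.

Now take nested passable squares containing $x$, starting with side
$\asymp u_x$. Double the side within one corridor as long as possible, then
pass to side $\sqrt L$ and continue doubling. Do the same for $y$. If
$s'\ge\sqrt L/16$, continue both chains to a common passable square of side
$O(s')$.

If $s'<\sqrt L/16$, stop both chains at side $s'$. The centers of the squares
of side $s'$ inside $\Omega$ form a square with disjoint square holes. In this
set, any two points are joined by a curve of length at most twice their
distance. So one final square can be slid to the other inside $\Omega$, in
$O(1)$ steps of length at most $s'/4$. Consecutive positions contain a common
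square of side $s'/2$. Every square inside $\Omega$ lies in a corridor, because
the holes form a product set, so all these squares are passable. In both
cases, the preceding paragraph joins all the sets $\mathcal C(S)$, which gives
the required path.

Next form a flow network from the open sites within distance $O(s')$, giving
each capacity $3\lambda/c_2$. Join each source or sink $x$ to the open sites
within distance $O(u_x)$, and give it capacity equal to its supply or demand.
A cut consists of some sources, some sinks, and a set $Z$ of sites. By what
was just proved, either all sources outside the cut are blocked, or all sinks
outside the cut are blocked. Suppose the former, the other case being
symmetric.

Each blocked source has a disc witnessing that it is blocked. By the Vitali
covering lemma, there are disjoint discs $B(x_i,u_i)$ among these such that
the discs $B(x_i,3u_i)$ cover all blocked sources. Their total supply is at
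most
\[
3\lambda\sum_iu_i\le\frac{3\lambda}{c_2}\,|Z| .
\]
The capacity of every cut is thus at least the total supply. The max-flow
min-cut theorem and a decomposition of the flow into paths complete the proof.

\section{Proof of Lemma~\ref{LEM:good}}\label{APP:good}

Part (i) follows from (G), the Chernoff bound, and a union bound over dyadic
radii and a unit net of centers.

Suppose that a rectangle of sites with $N_1$ rows and $N_2$ columns has fewer
than $N_1/4$ disjoint open horizontal crossings. By Menger's theorem, fewer
than $N_1/4$ open sites meet all such crossings. By planar duality, there is a
self-avoiding path from top to bottom, with diagonal steps allowed, that
contains fewer than $N_1/4$ open sites. At least $3N_1/4$ of its first $N_1$
sites are closed. Sites are closed independently, each with probability at
most $e^{-cb^2}$ for an absolute $c>0$. For large $b$, this event has
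probability at most
\[
N_2\,8^{N_1}2^{N_1}e^{-3cb^2N_1/4}\le N_2e^{-N_1}.
\]
Crossability of a square of side $r$ involves $O(r^4)$ rectangles. Adding the
Chernoff bounds for conditions 1) and 2), we find that the square fails to be
good with probability at most
\begin{equation}\label{EQ:bad}
Cr^5\exp\left(-c'\min\{r^\xi,\sqrt L\}\right),
\end{equation}
where $C$ and $c'>0$ do not depend on $H$. Since $L\ge n^{1-\beta}$, a union
bound proves (ii).

Call an antenna \emph{locally usable} if all squares of side less than $r_1$
among its gate and the ancestors of its gate are good. Given (ii), this is the
same as being usable. Summing \eqref{EQ:bad} over dyadic $r$ in $[H/64,r_1)$
shows that, for large $H$, each antenna is locally usable with probability at
least $3/4$. This event depends only on the nodes within distance $O(r_1)$ of
the antenna.

Group the antennas by squares whose side is a large multiple of $r_1$, and
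color the squares with four colors so that groups of one color are
independent. Each group has weight $O(r_1^2)$. Let
$\bar\mu=\sum_a\mu_a\ge\delta s$. By Hoeffding's inequality, the locally
usable weight of one color falls more than $\bar\mu/16$ below its mean with
probability at most $\exp(-c''\bar\mu/r_1^2)$, for a constant $c''>0$. By the
choice of $A$, $\bar\mu/r_1^2\gtrsim(\log n)^2$. A union bound over colors and
tiles leaves usable weight at least $\bar\mu/2$, which proves (iii).

\section{Proofs of the Corollaries}\label{APP:cor}

\emph{Corollary~\ref{COR:periodic}:} The upper bound is the second assertion
of Theorem~\ref{THM:upper}. For the lower bound, let $\omega(F)$ be the sum of
$\omega_a$ over the antennas in a square $F$ of side $u$. If
$1\le u\le\sqrt L$, then $F$ meets $O(1)$ discs. In each of them, the depths
that occur in $F$ span an interval of length $O(u)$, and $O(u)$ antennas of
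$F$ have depth in any unit interval. Hence
\begin{equation}\label{EQ:growth}
\omega(F)\lesssim\Phi(u)\asymp u^d .
\end{equation}
In particular, $w\lesssim L^{d/2}$. If $u\ge\sqrt L$, then
$\omega(F)\lesssim u^2w/L$.

Put $s_0=\max\{2\sqrt L,(L/w)^{1/(2-d)}\}\asymp(L/w)^{1/(2-d)}$. Let $Q$ be a
square in the network of side $u_0\ge s_0$, and put $M_0=u_0^{2-d}w/L\ge1$.
Then $\omega(Q)\gtrsim M_0u_0^d$, while $\omega(F)\lesssim M_0s(F)^d$ whenever
$1\le s(F)\le u_0$. The left-hand side of \eqref{EQ:cost} is therefore
$\gtrsim u_0^d$ for every family. If $\delta$ is chosen small enough, then
$s_*\le\min\{s_0,\sqrt n\}$. Theorem~\ref{THM:lower} now gives
$T_n\gtrsim\max\{mw,n^{d/2}\}$.

\emph{Corollary~\ref{COR:shin}:} If $l\le\sqrt L$, then $w=l$. Otherwise, the
boundary antennas give $w\gtrsim\sqrt L$, and $t_a\le\rho$ gives
$w\gtrsim lL^{1-\alpha/2}$. Let $l'\le l$ be the number of interior antennas.
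Their spacing is $g\asymp\sqrt{L/l'}$, and $O(\sqrt{l'})$ of them have depth
in each interval $[jg,(j+1)g)$. Comparing the sum over $j\ge1$ with an
integral yields
\[
w\lesssim\sqrt L+l\,\Phi(\sqrt L)/L .
\]
Since $l\le L$, for $\alpha\ne3$ we obtain
$w\asymp\max\{\min\{l,\sqrt L\},\,lL^{1-\alpha/2}\}$.
Corollary~\ref{COR:periodic} then gives \eqref{EQ:shin}.

For $\alpha=3$, use only the boundary antennas. They satisfy
$\omega(F)\lesssim u$ in place of \eqref{EQ:growth}, so the preceding lower
bound applies. It gives $T_n\gtrsim\sqrt n+m\min\{l,\sqrt L\}$, which is the
order of \eqref{EQ:shin}. Theorem~\ref{THM:upper} gives
\[
T_n\lesssim\sqrt n\log n+m\min\{l,\sqrt L\}+mlL^{-1/2}\log n .
\]
This is at most a constant times $\log n$ times the lower bound. The middle
term dominates if $\beta>0$ and $1/2<\beta+\gamma<1$.

\emph{Corollary~\ref{COR:ring}:} In any pattern, $O(\sqrt L)$ antennas of a BS
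have depth in each unit interval, and $\omega_a$ decreases with depth. Since
$l\ge\sqrt L$,
\[
w\lesssim\sqrt L\sum_{0\le j\le l/\sqrt L}(1+j)^{2-\alpha}
\asymp\sqrt L\left(l/\sqrt L\right)^{3-\alpha}.
\]
Take the $l$ shallowest points of a grid of sufficiently small constant
spacing in the disc. They all have depth $O(l/\sqrt L)$, so they attain this
order. Corollary~\ref{COR:periodic} completes the proof.

\begin{thebibliography}{99}

\bibitem{GK} P.~Gupta and P.~R. Kumar, ``The capacity of wireless networks,''
\emph{IEEE Trans. Inf. Theory}, vol.~46, 2000.

\bibitem{FDTT} M.~Franceschetti, O.~Dousse, D.~N.~C. Tse, and P.~Thiran,
``Closing the gap in the capacity of wireless networks via percolation
theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.

\bibitem{OLT} A.~\"Ozg\"ur, O.~L\'ev\^eque, and D.~N.~C. Tse, ``Hierarchical
cooperation achieves optimal capacity scaling in ad hoc networks,''
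\emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.

\bibitem{NGS} U.~Niesen, P.~Gupta, and D.~Shah, ``On capacity scaling in
arbitrary wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.

\bibitem{ZV} A.~Zemlianov and G.~de Veciana, ``Capacity of ad hoc wireless
networks with infrastructure support,'' \emph{IEEE J. Sel. Areas Commun.},
vol.~23, 2005.

\bibitem{LTT} B.~Liu, P.~Thiran, and D.~Towsley, ``Capacity of a wireless ad
hoc network with infrastructure,'' in \emph{Proc. ACM MobiHoc}, 2007.

\bibitem{Shin} W.-Y. Shin, S.-W. Jeon, N.~Devroye, M.~H. Vu, S.-Y. Chung,
Y.~H. Lee, and V.~Tarokh, ``Improved capacity scaling in wireless networks
with infrastructure,'' arXiv:0811.0726.

\bibitem{JS1} C.~Jeong and W.-Y. Shin, ``Ad hoc networking with cost-effective
infrastructure: Generalized capacity scaling,'' arXiv:1402.2042.

\bibitem{JS2} C.~Jeong and W.-Y. Shin, ``GreenInfra: Capacity of large-scale
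hybrid networks with cost-effective infrastructure,'' arXiv:1512.01767.

\bibitem{GERG} F.~G\'omez-Cuba, E.~Erkip, S.~Rangan, and F.~J.
Gonz\'alez-Casta\~no, ``Capacity scaling of cellular networks: Impact of
bandwidth, infrastructure density and number of antennas,'' arXiv:1705.09373.

\bibitem{Koy} E.~Koyuncu, ``Performance gains of optimal antenna deployment
for massive MIMO systems,'' arXiv:1708.06400.

\bibitem{Xie} L.-L. Xie, ``On information-theoretic scaling laws for wireless
networks,'' arXiv:0809.1205.

\bibitem{OL} A.~\"Ozg\"ur and O.~L\'ev\^eque, ``Throughput-delay trade-off for
hierarchical cooperation in ad hoc wireless networks,'' arXiv:0802.2013.

\bibitem{VB} L.~G. Valiant and G.~J. Brebner, ``Universal schemes for parallel
communication,'' in \emph{Proc. ACM STOC}, 1981.

\bibitem{Mat} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean
Spaces}. Cambridge Univ. Press, 1995.

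\bibitem{LN} A.~K. Lerner and F.~Nazarov, ``Intuitive dyadic calculus: The
basics,'' \emph{Expo. Math.}, vol.~37, 2019.

\bibitem{Gus} W.~Gustin, ``Boxing inequalities,'' \emph{J. Math. Mech.},
vol.~9, 1960.

\bibitem{PS} A.~C. Ponce and D.~Spector, ``A boxing inequality for the
fractional perimeter,'' \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, vol.~20,
2020.

\bibitem{MS} V.~Maz'ya and M.~Shubin, ``Can one see the fundamental frequency
of a drum?'' \emph{Lett. Math. Phys.}, vol.~74, 2005.

\bibitem{LE} C.~T. Li and A.~El Gamal, ``Strong functional representation
lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory},
vol.~64, 2018.

\end{thebibliography}
\end{document}
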